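\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\WW}{{\mathcal W}}
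\newcommand{\XX}{{\mathcal X}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\RG}{R\Gamma}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\IndCoh}{\operatorname{IndCoh}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
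\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}

\numberwithin{equation}{section}

\title{$L$-sheaves without a polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct $L$-sheaves on the stack of de Rham local systems for all anomaly-free hyperspherical varieties, with no polarization assumed. We show that they extend the $L$-sheaves of Ben-Zvi, Sakellaridis and Venkatesh, and that their fibers categorify square roots of $L$-values.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is what should stand on the spectral side of relative Langlands duality when the Hamiltonian space is not a cotangent bundle. Let $\Loc_G$ be the stack of $G$-local systems on a smooth projective curve $C$, where $G$ is a reductive group. Ben-Zvi, Sakellaridis and Venkatesh \cite[Sec.\ 11]{BZSV} attach to a $G$-variety $X$ an {\it $L$-sheaf} on $\Loc_G$, by pushing forward the dualizing sheaf from the stack of local systems with a flat section of $X$. Their global conjecture matches $L$-sheaves with period sheaves under the geometric Langlands equivalence. The duality itself, however, relates Hamiltonian spaces $M$, and $X$ enters only through a polarization, i.e., a presentation of $M$ as a (twisted) cotangent bundle. They raise the problem of attaching the spectral objects to $M$ itself, including the spaces that have no polarization, for which one expects square roots of $L$-functions (see \cite[Sec.\ 1.1.3]{BZSV}, and also \cite[Sec.\ 1.5]{BFKT}). Such spaces occur in basic examples: the dual of the Gan--Gross--Prasad period is the tensor product of the standard representations of an orthogonal and a symplectic group. Here we solve this problem for $L$-sheaves on the stack of de Rham local systems.

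Our main object is the stack $\ZZ_M$ of local systems together with a section $\psi$ of $M$ that is {\it not} required to be flat. The Liouville form $\theta$ of $M$ gives a function $S=\int_C\theta(\nabla\psi)$ of cohomological degree $-1$ on $\ZZ_M$. We define the sheaf $\LL_M$ as the integral of $e^S$ against half-densities along the fibers of $\ZZ_M\to\Loc_G$ (see Definition \ref{main-def}). The only choice involved is that of the half-densities, which we call an orientation. We prove that orientations exist for all anomaly-free hyperspherical varieties. When the stabilizer of the closed orbit is connected and $C$ has positive genus, we also find the exact obstruction to their existence (see Theorem \ref{or-thm}).

We then show that $\LL_M$ has the properties expected of an $L$-sheaf. First, it is compatible with Hamiltonian induction (see Theorem \ref{ind-thm}). In particular, for a twisted cotangent bundle it is the normalized $L$-sheaf of \cite{BZSV}, and the normalizing half-epsilon factor is produced by the half-densities. It follows that the normalized $L$-sheaf of a hyperspherical variety is independent of the polarization (see Corollary \ref{pol-cor}). Secondly, the singular support of $\LL_M$ is bounded by the moment image of the flat sections of $M$. Finally, if a local system has finitely many fixed points $m$ on $M$, all of them reduced, then the fiber of $\LL_M$ is the sum of the spinor modules of the spaces $H^1_{\dR}(C,T_m)$, with an explicit grading (see Theorem \ref{phase-thm}). Since the exterior algebra of $H^1_{\dR}(C,T_m)$ categorifies an $L$-value of the tangent local system $T_m$, this is the geometric form of the expression $\sum_m\sqrt{L(T_m)}$.

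The closest earlier work concerns vector spaces. Independence of the polarization is studied in this case in \cite[Sec.\ 11]{BZSV}. In \cite[Sec.\ 1.5]{BFKT} the spinor module of $H^1_{\dR}$ is defined using the Hodge filtration, for a symplectic local system with $H^0_{\dR}=0$, and it is conjectured to be the fiber of a sheaf dual to the theta-sheaf. Several ideas that we use come from elsewhere. The integral of the Liouville form is the usual superpotential of Rozansky--Witten theory (see \cite{KRS}, \cite[Sec.\ 3.2]{IY}), and B-twisted spaces of states are described by half-densities in \cite{SW}. Our integrals invert a Koszul dual variable, as in \cite{Pr}. Locally they are the Clifford complexes of isotropic sections introduced in \cite{PV} (see also \cite{KL}, \cite{OT}). Proposition \ref{red-prop} is a version of Koszul duality for linear potentials \cite{Is}.

Our results supply the spectral side of the global conjecture; we do not prove cases of the conjecture itself. The construction uses the algebraic bundle underlying a local system, and we do not treat the Betti and $\ell$-adic settings.

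Here is a guide to the sections. In Sec.\ \ref{def-sec} we define $\LL_M$ and state the results. In Sec.\ \ref{ind-sec} we prove the compatibility with Hamiltonian induction. In Sec.\ \ref{phase-sec} we study the singular support and the fibers. Orientations are constructed in Sec.\ \ref{or-sec}.

\bigskip

\noindent
{\it Conventions}. We work over $\C$. The curve $C$ is connected, of genus $g$, with canonical bundle $K$. We write $\RG$ for cohomology along $C$, and $\tr$ for the trace maps $\RG_{\dR}(C)\to\C[-2]$ and $\RG(K)\to\C[-1]$. Moduli stacks and fiber products are derived. For a perfect complex $\FF$ we denote by $\Tot(\FF)$ the stack of its sections. We use ind-coherent sheaves as in \cite{GR}: the functors $f^!$, and $f_*$ for schematic quasi-compact $f$, preserve colimits and satisfy base change and the projection formula. The letter $\om$ stands for a dualizing sheaf, and $\Om$ for a symplectic form.

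\section{$L$-sheaves as integrals}\label{def-sec}

\subsection{Integrals with a phase of degree $-1$}

Let $N$ be the tautological line bundle on $B\Gm$, as well as its pull-back to any stack over $B\Gm$. Thus, the functions of {\it weight} $w$ on a $\Gm$-scheme $Z$, i.e., those with $f(tz)=t^wf(z)$, are the sections of $N^w$ on $Z/\Gm$. Set
$$\bA:=\Tot(N^2[-1])=\Spec\C[\eps]/\Gm,$$
where $\eps$ has cohomological degree $-1$ and weight $2$, and let $\iota:B\Gm\to\bA$ be the zero section. The triangle $\iota_*N^{-2}[1]\to\OO_{\bA}\to\iota_*\OO$ gives a natural transformation
$$u:\iota^!\to\iota^!\ot N^{-2}[2].$$

\begin{definition}
Let $f:Z\to Y$ be a schematic quasi-compact morphism of stacks over $B\Gm$. A {\it phase} on $Z$ is a morphism $S:Z\to\bA$ over $B\Gm$. For $\FF\in\IndCoh(Z)$ consider $\GG=(\id\times\iota)^!(f,S)_*\FF\in\IndCoh(Y)$, and set
$$\int_{Z/Y}\FF\,e^S:=\colim\bigl(\GG\xrightarrow{u}\GG\ot N^{-2}[2]\xrightarrow{u}\GG\ot N^{-4}[4]\to\ldots\bigr).$$
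\end{definition}

By base change, $\GG$ is the push-forward of the $!$-restriction of $\FF$ to the zero locus $Z_0=Z\times_{\bA}B\Gm$. The integral commutes with $!$-pull-backs and push-forwards in $Y$, and with tensoring by line bundles on $Y$.

If $Y=Y'\times B\Gm$, then an integral $\PP$ has weight components $\PP_w=\mathrm{pr}_*(\PP\ot N^w)$ in $\IndCoh(Y')$, and $u$ identifies $\PP_w[-w]$ with $\PP_{w-2}[2-w]$. We set
$$\PP^{\sh}:=\PP_0\oplus\PP_1[-1].$$
In other words, we put $u=1$ and grade by the {\it total degree}, the sum of the cohomological degree and the weight. Note that $(\PP\ot N)^{\sh}\simeq\PP^{\sh}[1]$.

For $S=0$ we have $\GG=(f_*\FF)[u]$, so $\PP^{\sh}=\bigoplus_w(f_*\FF)_w[-w]$ is the {\it shear} of $f_*\FF$. The spectral exponential sheaf of \cite[Sec.\ A.2]{BZSV} is the Koszul dual of the skyscraper sheaf at $u=1$. So in general $\PP^{\sh}$ is the sheared push-forward of $\FF$ twisted by the pull-back of the exponential sheaf along $S$, up to the conventions for the sign of $u$ and for an overall shift.

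\begin{lemma}\label{lin-lem}
Let $Y=\Spec k$ for a field $k$, and let $Z=Z_1\times\Spec k[\eps]$, with the phase given by the second projection. Then $\int_{Z/Y}\om_Z\,e^S=0$.
\end{lemma}

\begin{proof}
We have $\GG=\Gamma(Z_1,\om)\ot\iota^!\om_{\Spec k[\eps]}$. The second factor is $k$, so $u$ acts on it by zero.
\end{proof}

\subsection{Prequantized spaces and their phases}

A {\it graded group} is an affine algebraic group $G$ with an action of $\Gm$ by automorphisms. We set $G^+=G\rtimes\Gm$. Let $\Loc_G$ be the stack of $G$-bundles with a connection on $C$, and set $\Loc_G^+=\Loc_G/\Gm$, $\Bun_G^+=\Bun_G/\Gm$. A point $\si$ of $\Loc_G^+$ is a $G^+$-bundle with a connection along $C$, whose associated $\Gm$-local system is identified with the pull-back of a line bundle $N$ on the test scheme. For a $G^+$-variety $M$ we denote by $M_\si$ the associated bundle over $C$.

\begin{definition}
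A {\it prequantized $G$-space} is a smooth quasi-projective $G^+$-variety $M$ with an equivariant $\Ga$-torsor $L\to M$ and an equivariant connection form $\alpha$ on $L$, whose curvature $\Om$ is nondegenerate. Here $G^+$ acts on $\Ga$ by the character $t^2$.
\end{definition}

Suppose that $\Gm$ acts trivially on $G$, and let $v$ be the vector field generating the $\Gm$-action on $L$. Then $f=\alpha(v)/2$ is a $G^+$-equivariant trivialization of $L$, and Cartan's formula gives
$$\alpha=df+\theta,\qquad \theta=\tfrac12\, i_v\Om.$$
Thus, in this case prequantized spaces are the same as the {\it graded Hamiltonian spaces} of \cite{BZSV}: the symplectic form $\Om=d\theta$ and the moment map $\mu(\xi)=\theta(\xi_M)$ have weight $2$. Nontrivial gradings of groups will be needed only for the groups from which we induce.

Let $\BB_M$ be the stack of pairs $(\si,\psi)$, where $\si\in\Bun_G^+$ and $\psi$ is a section of $M_\si$, and set
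$$\ZZ_M:=\Loc_G^+\times_{\Bun_G^+}\BB_M.$$
Let $T=\psi^*T_M$ be the pull-back of the vertical tangent bundle of $M_\si$. The projection $\ZZ_M\to\Loc_G^+$ is quasi-smooth, with relative tangent complex $\RG(T)$. It is affine if $M$ is affine.

On $C\times\ZZ_M$ we have the torsor $\psi^*L_\si$ under $N^2$. A local section $\ell$ of it is a local section of $L_\si$, so it has a covariant derivative $\nabla\ell$, and $\ell\mapsto\alpha(\nabla\ell)$ is a connection on $\psi^*L_\si$ along $C$. Torsors with a connection are classified by $\RG_{\dR}(C)\ot N^2[1]$. Applying $\tr$ we get a phase
$$S=S_M:\ZZ_M\to\bA.$$
For a graded Hamiltonian space this is simply
\begin{equation}\label{S-eq}
S(\si,\psi)=\tr\theta(\nabla\psi).
\end{equation}

\subsection{Hamiltonian induction}\label{ind-def-sec}

From now on $G$ is reductive, with the trivial grading, unless stated otherwise. Let $P$ be a graded group and $V$ an affine prequantized $P$-space. Let $Y$ be a $G\times P^+$-variety which is a principal $P$-bundle over a smooth quasi-projective variety $X$. The Hamiltonian reduction
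$$M=(T^*Y\times V)/\!\!/P$$
is a prequantized $G$-space, whose connection comes from the sum of $\alpha_V$ and the tautological form on $T^*Y$. We say that $M$ is {\it induced from $V$ along $Y$}.

Here is a more explicit description. Set $B=(Y\times V)/P$ and $L_B=(Y\times L_V)/P$. The form $\alpha_V$ gives a connection on $L_B\to B$ along the fibers of $B\to X$. The quotient of the Atiyah bundle $T_{L_B}/\Ga$ by the horizontal lift of $T_{B/X}$ is an extension
\begin{equation}\label{A-eq}
0\to N^2\to\cA\to T_X\to0
\end{equation}
on $B/G^+$. Then $M\to B$ is the bundle of retractions $\cA\to N^2$, the torsor $L_M$ is the pull-back of $L_B$, and $\alpha_M$ is given by the tautological retraction. In particular, $T_M$ has a filtration with the quotients
\begin{equation}\label{filt-eq}
T_X^*\ot N^2,\qquad T_{B/X},\qquad T_X.
\end{equation}

\begin{example}\label{cot-ex}
Let $P=\Ga$, with weight $2$, and let $V$ be a point, with $P$ acting on $L_V=\Ga$ by translations. Then $B=X$, the torsor $L_B$ is an arbitrary equivariant $\Ga$-torsor $\Psi\to X$, and $M$ is the twisted cotangent bundle $T^*_\Psi X$. For trivial $\Psi$ we get $T^*X$.
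\end{example}

\begin{example}\label{hyp-ex}
Let $H\sub G$ be a reductive subgroup commuting with the image of a homomorphism $\SL_2\to G$, and let $W$ be a symplectic representation of $H$. Let $h$ be the corresponding cocharacter, $\fg=\bigoplus\fg_i$ the grading that it defines, and $U\supset U_+$ the unipotent subgroups with Lie algebras $\fg_{\ge1}\supset\fg_{\ge2}$. The lowering element of $\mathfrak{sl}_2$ defines a character $U_+\to\Ga$. Take $P=HU$, graded by $h$, and $Y=G$. Take $V=W\times U/U_+$, prequantized by the Liouville form of $W$ and by the Heisenberg group $U\times^{U_+}\Ga$. The induced space $M$ is called a Whittaker induction.

By the structure theorem of \cite[Sec.\ 3]{BZSV}, every hyperspherical variety has this form, and is a $G^+$-equivariant vector bundle over $G/H=G^+/(H\times\Gm)$. This is the only property of hyperspherical varieties that we use. Such a variety is {\it anomaly-free} if $c_2(T_M)\in H^4_G(M,\Z)$ is congruent modulo $2$ to the square of an integral class (see \cite[Sec.\ 5.1]{BZSV}).
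\end{example}

Let $\Loc^X$ be the stack of pairs $(\si,x)$, where $\si\in\Loc_G^+$ and $x$ is a flat section of $X_\si$. The bundle $x^*Y_\si$ has a connection, so we have morphisms
$$\Loc_G^+\xleftarrow{\ q\ }\Loc^X\xrightarrow{\ r\ }\Loc_P^+.$$
Let us fix a theta-characteristic $K^{1/2}=\OO(\sum n_cc)$. For any family of sections $x$, flat or not, we set
$$\TT:=x^*T_X,\qquad \fe:=\bigotimes_c(\det\TT_c^*)^{n_c}.$$

\subsection{$L$-sheaves: definition and main results}

\begin{definition}\label{main-def}
Let $M$ be an affine prequantized space over any graded group $G$. An {\it orientation} of $M$ is a line bundle $\fo$ on $\ZZ_M$ such that $\fo^2\simeq\det\RG(T)$. It is {\it basic} if it is the pull-back of a square root of $\det\RG(T)$ on $\BB_M$. Given an orientation, we set
$$\II_M:=\int_{\ZZ_M/\Loc_G^+}\om_{\ZZ_M}\ot\fo\,[\tfrac12(g-1)\dim M]\;e^S.$$
If $G$ has the trivial grading, the {\it $L$-sheaf} of $M$ is
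$$\LL_M:=\II_M^{\sh}\in\IndCoh(\Loc_G).$$
\end{definition}

In the situation of Example \ref{hyp-ex}, for a cocharacter $\la$ of $H$ set $Q(\la)=\frac12\sum_\chi\lan\chi,\la\ran^2$. Here $\chi$ runs over the weights, with multiplicities, of $H$ on the tangent space to $M$ at the base point of $G/H$.

\begin{theorem}\label{or-thm}
(i) Let $M$ be an affine prequantized space over any graded group $G$. If $c_2(T_M\ot N^{-1})\bmod2$ is the square of a class in $H^2_{G^+}(M,\Z/2)$, then $M$ has a basic orientation.

\noindent
(ii) If $M$ is an anomaly-free hyperspherical variety, then $M$ and the space $V$ of Example \ref{hyp-ex} have basic orientations.

\noindent
(iii) Let $M$ be hyperspherical with connected $H$, and let $g\ge1$. Then $M$ has an orientation if and only if $Q(\la)$ is even for every coroot $\la$ of $H$.
\end{theorem}

\begin{theorem}\label{ind-thm}
Let $M$ be induced from $V$ along $Y$, and assume that $M$ is affine. Then every basic orientation of $V$ induces a basic orientation of $M$, for which
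$$\II_M\simeq q_*\bigl(r^!\II_V\ot\fe\ot N^{(g-1)\dim X}\bigr).$$
\end{theorem}

Let us spell out what this gives in the presence of a polarization.

\begin{cor}\label{pol-cor}
(i) Let $M=T^*_\Psi X$ be affine, with the orientation induced from a point. Let $S_\Psi$ be the phase on $\Loc^X$ given by the trace of the flat torsor $x^*\Psi_\si$. Then
\begin{equation}\label{pol-eq}
\LL_M\simeq\Bigl(\int_{\Loc^X/\Loc_G^+}\om_{\Loc^X}\ot\fe\;e^{S_\Psi}\Bigr)^{\sh}[(g-1)\dim X].
\end{equation}

\noindent
(ii) If $M$ is hyperspherical, then up to isomorphism the right-hand side of \eqref{pol-eq} is the same for all presentations of the graded Hamiltonian space $M$ as $T^*_\Psi X$.
\end{cor}

Without $\fe$ and the shift, the right-hand side of \eqref{pol-eq} is the $L$-sheaf of $(X,\Psi)$ defined in \cite[Sec.\ 11]{BZSV}. If $X$ has a volume form on which $G^+$ acts by a character, then $\fe$ is the fiber at $K^{1/2}$ of the rank one bundle associated with $\si$ and this character. Up to a power of $N$, this is the half-epsilon factor. So in this case \eqref{pol-eq} is the normalized $L$-sheaf of \cite{BZSV}, up to an overall shift.

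Recall that the singular support of an ind-coherent sheaf on $\Loc_G$ is a closed conical subset of $\Sing(\Loc_G)$, the stack of pairs $(\si,\xi)$ with $\xi\in H^0_{\dR}(C,\fg^*_\si)$ (see \cite{AG}). For $\si\in\Loc_G(\C)$ let $M^\si$ be the ordinary scheme of flat sections of $M_\si$, i.e., of fixed points of $\si$. An isolated point $m\in M^\si$ is fixed by $\Gm$. So the local system $T_m=m^*T_M$ is the direct sum of the local systems $T_{m,w}$ on which $\Gm$ acts by $t^w$. For a local system $\mathcal E$ we write $F^1H^1_{\dR}(C,\mathcal E)=H^0(\mathcal E\ot K)/\nabla H^0(\mathcal E)$.

\begin{theorem}\label{phase-thm}
Let $M$ be an affine graded Hamiltonian $G$-space with any orientation.

\noindent
(i) The singular support of $\LL_M$ is contained in the closure of the set of pairs $(\si,\mu(m))$ with $m\in M^\si$.

\noindent
(ii) Assume that $M^\si$ is finite and reduced (possibly empty). Then the cohomology of the $!$-fiber of $\LL_M$ at $\si$ is $\bigoplus_{m\in M^\si}\Delta_m$, where $\Delta_m$ is a free module of rank one over ${\bigwedge}^\bullet F^1H^1_{\dR}(C,T_m^*)$. The Poincar\'e polynomial of $\Delta_m$ is
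\begin{equation}\label{Poin-eq}
\prod_w\bigl(t^{(w-1)/2}+t^{(1-w)/2}\bigr)^{(g-1)\rk T_{m,w}}.
\end{equation}
\end{theorem}

The subspace $F^1$ is Lagrangian in the quadratic space $H^1_{\dR}(C,T_m^*)$, so $\Delta_m$ is the usual model of the spinor module. The square of \eqref{Poin-eq} is, up to a power of $t$, the Poincar\'e polynomial of ${\bigwedge}^\bullet H^1_{\dR}(C,T_m^*)$, where $H^1_{\dR}(C,T_{m,w}^*)$ is placed in degree $w-1$.

\begin{example}
Let $M$ be a symplectic representation of $G$, graded by scaling, and let $H^0_{\dR}(C,M_\si)=0$. Then the fiber of $\LL_M$ at $\si$ is concentrated in degree $0$ and has dimension $2^{(g-1)\dim M}$. For the representation $\C^{2a}\ot\C^{2b}$ of $\operatorname{SO}_{2a}\times\Sp_{2b}$, which includes the dual of the Gan--Gross--Prasad period, the values of $Q$ on coroots lie in $\{2a,4a,4b\}$, so an orientation exists.
\end{example}

\section{Compatibility with Hamiltonian induction}\label{ind-sec}

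\subsection{Integration along the cotangent directions}

We keep the notation of Sec.\ \ref{ind-def-sec}. Let $\XX$ be the stack of pairs $(\si,b)$, where $\si\in\Loc_G^+$ and $b$ is a section of $B_\si$. Let $x$ be the image of $b$ in $X_\si$, and set
$$D:=\det\RG(\TT^*\ot N^2),\qquad \chi:=\chi(\TT^*),$$
so that $\chi$ is a locally constant function on $\XX$.

We have two stacks over $\XX$. The first is $\ZZ_M$, which classifies splittings of the extension $b^*\cA$. It is a pull-back of the zero section of the smooth $\XX$-stack $\Tot(\RG(\TT^*\ot N^2)[1])$. Hence, it is affine and quasi-smooth over $\XX$, with relative dualizing complex $D^{-1}[\chi]$. The second is
$$\ZZ':=\Loc^X\times_{\Loc_P^+}\ZZ_V,$$
with the phase $S'$ pulled back from $\ZZ_V$. Since $C$ is a curve, $\ZZ'$ is the derived zero locus of the section $s=\nabla x$ of $\RG(\TT\ot K)$ over $\XX$. In particular, $\ZZ'\to\XX$ is a closed embedding.

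\begin{prop}\label{red-prop}
There is an isomorphism in $\IndCoh(\XX)$,
$$\Phi:\int_{\ZZ'/\XX}\om_{\ZZ'}\ot D^{-1}[\chi]\;e^{S'}\xrightarrow{\ \sim\ }\int_{\ZZ_M/\XX}\om_{\ZZ_M}\,e^S.$$
\end{prop}

\begin{proof}
{\bf Step 1. The two phases}. Let $\DR=[N^2\xrightarrow{d}N^2\ot K]$ be the de Rham complex along $C$, and let $\CC=[N^2\xrightarrow{d}b^*\cA\ot K]$, both placed in degrees $0$ and $1$. From \eqref{A-eq} we get an exact sequence on $C\times\XX$,
\begin{equation}\label{C-eq}
0\to\DR\to\CC\to\TT\ot K[-1]\to0.
\end{equation}
The torsor $b^*L_B$, together with the map $\ell\mapsto\nabla\ell\in b^*\cA\ot K$, defines a section $c$ of $\RG(\CC)[1]$. Its image in $\RG(\TT\ot K)$ is $s$.

A point of $\ZZ_M$ over $\XX$ is a retraction $\rho:b^*\cA\to N^2$. It induces a retraction $\rho:\CC\to\DR$, and by the description of $\alpha_M$ we have $S=\tr\rho(c)$. A point of $\ZZ'$ over $\XX$ is a null-homotopy of $s$, that is, a lift $c'$ of $c$ to $\RG(\DR)[1]$. At such a point $\nabla\ell$ is tangent to the fibers of $L_B\to X$, and $c'$ is the torsor $b^*L_B$ with the connection $\alpha_V(\nabla\ell)$. Hence, $S'=\tr c'$.

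Consider $\WW=\ZZ_M\times_{\XX}\ZZ'$, with the projections $i:\WW\to\ZZ_M$ and $j:\WW\to\ZZ'$. On $\WW$ we have $\rho(c)\simeq\rho(c')=c'$, and therefore a homotopy
\begin{equation}\label{hom-eq}
S\circ i\simeq S'\circ j.
\end{equation}

\medskip

\noindent
{\bf Step 2. Construction of $\Phi$}. The morphism $j$ is quasi-smooth, so $j_*$ has a left adjoint $j^*$, and $\om_\WW\simeq j^*\om_{\ZZ'}\ot D^{-1}[\chi]$. The morphism $i$ is a closed embedding. Thus, we have adjunction maps
$$\om_{\ZZ'}\ot D^{-1}[\chi]\to j_*\om_\WW,\qquad i_*\om_\WW\to\om_{\ZZ_M}.$$
We integrate them over $\XX$. By \eqref{hom-eq}, the integrals of $j_*\om_\WW$ and of $i_*\om_\WW$ agree, and we define $\Phi$ as the composition.

\medskip

\noindent
{\bf Step 3. Reduction to a point}. The formation of $\Phi$ commutes with $!$-pull-backs in $\XX$, so we can pass to a smooth affine chart on which $N$ is trivial. An ind-coherent sheaf on such a chart is zero if its $!$-restriction to every integral closed subscheme vanishes at the generic point. This follows by Noetherian induction, since the structure sheaves of these subschemes generate the category. Hence, it suffices to prove that $\Phi$ is an isomorphism after a base change to $\Spec k$, where $k$ is a field.

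Let $Z$ and $Z'$ be the fibers of $\ZZ_M$ and $\ZZ'$. We now have $s\in H^0(\TT\ot K)$, and we denote by $\tau\in H^1(\TT^*)$ the class of the extension $b^*\cA$. Note that constant phases are null-homotopic, since $H^{-1}(k)=0$.

If $\tau\ne0$ then $Z$ is empty. If $\tau=0$, then a choice of a retraction identifies $Z$ with $\Tot(\RG(\TT^*))$, and $S$ with the linear function $p\mapsto\tr\lan p,s\ran$. Similarly, if $s\neq0$ then $Z'$ is empty. If $s=0$, then $Z'=\Tot(\RG(\TT\ot K)[-1])$, and $S'$ is the trace of the connecting map of \eqref{C-eq}, i.e., the linear function $y\mapsto\pm\tr\lan\tau,y\ran$.

By Serre duality, these linear functions are nonzero when $s\neq0$ and $\tau\neq0$, respectively. A nonzero linear function of degree $-1$ splits off a factor $\Spec k[\eps]$. So by Lemma \ref{lin-lem}, both integrals vanish unless $s=\tau=0$.

\medskip

\noindent
{\bf Step 4. The case $s=\tau=0$}. Choose a splitting of $b^*\cA$. Then \eqref{C-eq} splits, $c=(c_0,0)$, and both phases are constant, equal to $\tr c_0$. We trivialize this constant. A point $y$ of $Z'$ is a loop at the origin of $\Tot(\RG(\TT\ot K))$, and the identification of $c'=c_0$ with $c$ is given by this loop. Applying the retraction $\rho=(1,p)$, we see that the homotopy \eqref{hom-eq} is the function of degree $-2$ on $\WW=Z\times Z'$ given by the Serre pairing, $\beta=\pm\tr\lan p,y\ran$. In suitable dual bases,
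$$\OO(Z)=k[p_a,\eta_e],\qquad \OO(Z')=k[y_a,\zeta_e],\qquad \beta=\sum_ap_ay_a+\sum_e\eta_e\zeta_e.$$
Here $p_a$ and $\eta_e$ are coordinates on $H^0(\TT^*)$ and $H^1(\TT^*)[-1]$. The degrees of $p_a,\eta_e,y_a,\zeta_e$ are $0,-1,-2,-1$, and the differentials are zero.

The zero locus of a trivial phase is obtained by adjoining a free variable of degree $-2$. Thus,
$$Z_0=Z\times\Spec k[z],\qquad Z'_0=Z'\times\Spec k[z'],\qquad \WW_0=Z\times Z'_0,$$
and $i:\WW_0\to Z_0$ is the morphism over $Z$ given by $z\mapsto z'+\beta$. If $R$ is a free algebra on finitely many generators of negative degrees, then $\Spec R$ is finite over $k$, and $\Gamma(\Spec R,\om)$ is the graded dual $R^\vee$. In particular, $k[z]^\vee=k[u]$, with $\lan u^n,z^n\ran=n!$, and similarly for $z'$. Let us trivialize $\om_Z=\OO_Z\ot D^{-1}[\chi]$ and cancel the common shift. Before inverting $u$, the maps of Step 2 become
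$$k[y,\zeta]^\vee[u]\to k[p,\eta]\ot k[y,\zeta]^\vee[u]\to k[p,\eta][u].$$
The first map is $\phi\mapsto1\ot\phi$, and the second is the $k[p,\eta]$-linear transpose of $z\mapsto z'+\beta$. By the binomial formula, their composition is
$$\phi\,u^n\mapsto\phi(e^{u\beta})\,u^n.$$
It sends the element of the dual basis corresponding to a monomial $y^I\zeta^J$ to $\pm u^{|I|+|J|}p^I\eta^J/I!$. Hence, it becomes an isomorphism after inverting $u$.
\end{proof}

\subsection{The induced orientation}

\begin{proof}[Proof of Theorem \ref{ind-thm}]
The stack $\XX$ maps to $\BB_V$, so a basic orientation of $V$ gives a square root $\fo_V$ of $\det\RG(b^*T_{B/X})$ on $\XX$. By Serre duality and the choice of $K^{1/2}$,
$$\det\RG(\TT)\simeq\det\RG(\TT^*\ot K)\simeq\det\RG(\TT^*)\ot\fe^2\simeq D\ot N^{-2\chi}\ot\fe^2.$$
Together with \eqref{filt-eq} this shows that
\begin{equation}\label{or-eq}
\fo_M:=D\ot N^{-\chi}\ot\fe\ot\fo_V
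\end{equation}
is an orientation of $M$. It is basic, since the connection was not used.

The line bundle $\fo_M$ comes from $\XX$. We tensor $\Phi$ with it and push forward to $\Loc_G^+$. For this we can replace $\XX$ by a quasi-compact open substack containing the images of the quasi-compact stacks $\ZZ_M$ and $\ZZ'$. Over $\ZZ'$ the bundle $\TT$ has a connection, so there $\chi=(1-g)\dim X$. Since $\dim M=2\dim X+\dim V$, we get
$$\II_M\simeq\int_{\ZZ'/\Loc_G^+}\om_{\ZZ'}\ot\fo_V\ot\fe\ot N^{(g-1)\dim X}[\tfrac12(g-1)\dim V]\;e^{S'}.$$
Now we integrate first along $\ZZ'\to\Loc^X$, and apply base change with respect to $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pol-cor}]
(i) In Example \ref{cot-ex} we have $\ZZ'=\Loc^X$ and $S'=S_\Psi$, so this is the last formula of the previous proof.

\noindent
(ii) By (i), it is enough to show that the orientation \eqref{or-eq} does not depend on the polarization. We can rewrite it as
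$$\det\RG(\psi^*A\ot K^{1/2})\ot N^{(1-g)\dim M/2},\quad\text{where } A=T_X^*\ot N.$$
In the equivariant Grothendieck group of $M$ we have $A+A^*=T_M\ot N^{-1}$. By Example \ref{hyp-ex}, this group is the representation ring of $H\times\Gm$, which has a basis permuted by duality. Hence, for two polarizations the relation $A_1+A_1^*=A_2+A_2^*$ implies that $A_1-A_2=E-E^*$ for some $E$. It remains to note that $\det\RG(\psi^*E\ot K^{1/2})\simeq\det\RG(\psi^*E^*\ot K^{1/2})$ by Serre duality.
\end{proof}

\section{Stationary phase}\label{phase-sec}

In this section $M$ is an affine graded Hamiltonian $G$-space with an orientation $\fo$.

\subsection{The differential of the phase and the singular support}

\begin{lemma}\label{dS-lem}
Let $(\si,\psi)$ be a point of $\ZZ_M$ over an ordinary ring, with $N$ trivialized. The restriction of $dS$ to the relative tangent complex $\RG(\fg_\si\ot K\oplus T)$ of $\ZZ_M$ over $\Bun_G^+$ corresponds under Serre duality to
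$$\bigl(\mu(\psi),\,\Om(\,\cdot\,,\nabla\psi)\bigr)\in H^0(\fg_\si^*)\oplus H^0(T^*\ot K).$$
\end{lemma}

\begin{proof}
By \eqref{S-eq}, $dS$ is obtained by applying $\RG$ and $\tr$ to the linearization of $\theta(\nabla\psi)$. Since $\theta$ is $G$-invariant, Cartan's formula gives
$$\delta\bigl(\theta(\nabla\psi)\bigr)=\lan\mu(\psi),\delta\nabla\ran+\Om(\delta\psi,\nabla\psi)+d\bigl(\theta(\delta\psi)\bigr).$$
The last term is killed by the trace.
\end{proof}

We will use the following facts from \cite{AG}. For a quasi-smooth affine scheme $Z$, the fiber of $\Sing(Z)$ at a point is $H^{-1}$ of the cotangent complex. Homogeneous functions on $\Sing(Z)$ act on objects of $\IndCoh(Z)$. The singular support of an object lies in the zero set of such a function $a$ if and only if the object becomes zero after inverting $a$. Perfect complexes have singular support in the zero section. Finally, let $f:Z_1\to Z_2$ be a morphism of such schemes, and let $\Lambda_i\sub\Sing(Z_i)$ be closed and conical. Then by \cite[Prop.\ 7.1.3]{AG}:
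\begin{itemize}
\item[(a)] if covectors in $\Lambda_2$ pull back into $\Lambda_1$, then $f^!$ takes objects with singular support in $\Lambda_2$ to objects with singular support in $\Lambda_1$;
\item[(b)] if only covectors in $\Lambda_2$ pull back into $\Lambda_1$, then $f_*$ takes objects with singular support in $\Lambda_1$ to objects with singular support in $\Lambda_2$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{phase-thm}(i)]
Let $U\to\Loc_G$ be a smooth affine chart, and let $\Lambda\sub\Sing(U)$ be the preimage of the closed set in the statement. It is conical, since $\mu$ has weight $2$. Let $\pi:Z\to U$ be the base change of $\ZZ_M$, and set $f=(\pi,S):Z\to U\times\Spec\C[\eps]$. We have $\Sing(U\times\Spec\C[\eps])=\Sing(U)\times\A^1$, where the coordinate on $\A^1$ acts as $u$.

By Lemma \ref{dS-lem}, if a covector $(\xi,u)$ pulls back to zero at $(\si,\psi)$, then $\xi+u\mu(\psi)=0$ and $u\nabla\psi=0$. The sheaf $\om_Z\ot\fo$ is a shifted line bundle. So by (b), the singular support of $\HH=f_*(\om_Z\ot\fo)$ lies in $(\Lambda\times\A^1)\cup\{u=0\}$. If a homogeneous function $a$ vanishes on $\Lambda$, then $au$ vanishes on this union, and hence $\HH[u^{-1}][a^{-1}]=0$. Thus, $\HH[u^{-1}]$ has singular support in $\Lambda\times\A^1$. By (a), its $!$-restriction to $U$ has singular support in $\Lambda$. Up to a shift, this restriction is the sum of all weight components of $\II_M|_U$, so the assertion follows.
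\end{proof}

\subsection{Isolated fixed points}

\begin{proof}[Proof of Theorem \ref{phase-thm}(ii)]
{\bf Step 1. A local model}. Let $Z$ be the derived scheme of sections of $M_\si$. It is affine and quasi-smooth, and has an action of $\Gm$. Set $\FF=\om_Z\ot\fo[\frac12(g-1)\dim M]$. On bounded complexes $\iota^!$ is $R\Hom_{\C[\eps]}(\C,-)$. So by base change, the fiber of $\II_M$ at $\si$ is $\Gamma(Z,\FF)[u^{\pm1}]$ with the differential $d+uS$. The fiber of $\LL_M$ is obtained by setting $u=1$. Its cohomology $\HH$ is a graded module over $H^0(\OO_Z)$, whose formation commutes with localization.

We can cover $Z$ by invariant affine open subsets on which $\FF$ has a homogeneous generator, and which are derived zero loci of invariant sections $\kappa$ of trivial equivariant bundles $E$ on smooth affine $\Gm$-varieties $U$. (To see this, embed $Z$ into an affine space and lift a homogeneous local basis of the conormal bundle.) On such a subset $S$ is represented by a section $\la$ of $E^*$, of weight $2$, with $\la(\kappa)=0$. Up to a shift, our complex becomes
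\begin{equation}\label{Cl-eq}
\bigl(\Gamma(U,{\textstyle\bigwedge}^\bullet E^*),\ i_\kappa+\la\wedge\bigr).
\end{equation}
The differential is the Clifford multiplication by the isotropic section $e=(\kappa,\la)$ of $E\oplus E^*$. Its anticommutators with Clifford multiplications by basis vectors are the components of $e$. Hence, $\HH$ is a finitely generated module supported on the zero locus of $e$.

\medskip

\noindent
{\bf Step 2. The zeros of $e$}. Let $\psi$ be a point of $Z$ over an ordinary ring. Then $\la(\psi)$ lies in
$$\ker\bigl(d\kappa^*:E_\psi^*\to T_\psi^*U\bigr)=H^0(T^*\ot K),$$
and represents $dS$. By Lemma \ref{dS-lem}, it is equal to $\Om(\,\cdot\,,\nabla\psi)$. Therefore, the zero scheme of $e$ is $M^\si\cap U$. It follows that $\HH=\bigoplus_m\Delta_m$, where $\Delta_m$ is the cohomology of the completion of \eqref{Cl-eq} at $m$.

Since $m$ is a reduced isolated zero, the map $de:T_mU\to E_m\oplus E_m^*$ is injective. Its image $I$ is isotropic, as one sees from the quadratic part of the identity $\la(\kappa)=0$. The kernel and the cokernel of $d\kappa$ are $H^0(T_m)$ and $H^1(T_m)$. Applying the formula for $\la(\psi)$ over the dual numbers, we get $d\la(v)=\Om(\,\cdot\,,\nabla v)$ for $v\in H^0(T_m)$. Since $\Om$ identifies the local systems $T_m$ and $T_m^*$, we conclude that
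\begin{equation}\label{I-eq}
I^\perp\cap E_m^*=H^0(T_m^*\ot K),\qquad I\cap E_m^*=\nabla H^0(T_m^*).
\end{equation}

\medskip

\noindent
{\bf Step 3. Linearization}. Let $\Delta={\bigwedge}^\bullet E_m^*\ot\FF_m$ be the fiber of our complex at $m$. Choose homogeneous formal coordinates $y_1,\ldots,y_n$ at $m$, and let $\gamma_i$ be the Clifford multiplication by $\partial e/\partial y_i(m)$ on $\Delta$. We filter the completed complex by powers of the maximal ideal. The differential raises the filtration, and its leading term is
$$\sum_iy_i\gamma_i:\C[y]\ot\Delta\to\C[y]\ot\Delta.$$
The $\gamma_i$ generate the subalgebra ${\bigwedge}^\bullet I$ of the Clifford algebra, over which $\Delta$ is free. So this complex is a sum of Koszul complexes. Its cohomology lies in $y$-degree $0$ and equals the space $\Delta^I$ of vectors killed by $I$. Hence, the spectral sequence of our complete filtration degenerates, and evaluation at $m$ gives an isomorphism $\Delta_m\simeq\Delta^I$.

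The space $\Delta$ is the Fock module associated with the Lagrangian $E_m^*$. By isotropic reduction (the purely odd case of \cite[Thms.\ 2.2 and 2.11]{FKP}), $\Delta^I$ is, up to tensoring with a line, the Fock module of $I^\perp/I$ associated with the Lagrangian $(I^\perp\cap E_m^*)/(I\cap E_m^*)$. By \eqref{I-eq}, this Lagrangian is $F^1H^1_{\dR}(C,T_m^*)$. The Fock module is free of rank one over its exterior algebra.

\medskip

\noindent
{\bf Step 4. The grading}. Let $b_i$ be the weight of $y_i$, and let $a_j$ be the weights of a homogeneous basis of $E_m^*$. Set $\chi=n-\rk E=(1-g)\dim M$. The generator of $\om_Z=\det T_U^*\ot\det E\,[\chi]$ has cohomological degree $-\chi$ and weight $\sum b_i-\sum a_j$. The generator of $\fo$ has weight $\frac12(\sum a_j-\sum b_i)$. Hence, the generator of $\FF$ has total degree
$$\tfrac12\sum_i(b_i-1)-\tfrac12\sum_j(a_j-1).$$
The basis vectors of $E_m^*$ have total degrees $a_j-1$. Writing $[a]=t^{(a-1)/2}+t^{(1-a)/2}$, we find that the Poincar\'e polynomial of $\Delta$ is
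$$P(\Delta)=t^{\sum_i(b_i-1)/2}\prod_j[a_j].$$
On the other hand, $\gamma_i$ has total degree $1-b_i$, and $\Delta^I=\gamma_1\ldots\gamma_n\Delta$. So by freeness, $P(\Delta)=P(\Delta^I)\prod_i(1+t^{b_i-1})$. Thus,
$$P(\Delta^I)=\prod_j[a_j]\Big/\prod_i[b_i].$$
The virtual representation $E_m-T_mU$ of $\Gm$ equals $H^1(T_m)-H^0(T_m)$. Each $T_{m,w}$ has a connection and hence has degree $0$. So by Riemann--Roch, the exponent of $[w]$ in this ratio is $(g-1)\rk T_{m,w}$, which gives \eqref{Poin-eq}.
\end{proof}

\begin{remark}
In this section we used the condition on $\fo$ only to find its weight in Step 4. Let $M$ be any symplectic representation of $G$, possibly anomalous. If we replace $\fo$ by $N^{(1-g)\dim M/2}$ in Definition \ref{main-def}, we get a sheaf on the whole of $\Loc_G$ for which Theorem \ref{phase-thm} still holds. For the standard representation of $\Sp_{2n}$, its $!$-fibers at local systems with $H^0_{\dR}=0$ are the spinor spaces appearing in the conjecture of \cite[Sec.\ 1.5]{BFKT}.
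\end{remark}

\section{Orientations and the anomaly}\label{or-sec}

\subsection{Existence of square roots}

\begin{proof}[Proof of Theorem \ref{or-thm}(i), (ii)]
(i) The bundle $T\ot N^{-1}$ on $C\times\BB_M$ is symplectic. Its determinant of cohomology $\delta$ differs from $\det\RG(T)$ by an even power of $N$. So it suffices to show that the gerbe of square roots of $\delta$ is trivial, i.e., that $c_1(\delta)$ vanishes in $H^2(\BB_M,\Z/2)$. This \'etale cohomology group does not depend on the derived structure, and agrees with singular cohomology.

On $\Bun_{\Sp}$ the first Chern class of the determinant of cohomology is $-\int_Cc_2$. Indeed, this holds rationally by Grothendieck--Riemann--Roch, and $H^2(\Bun_{\Sp},\Z)$ has no torsion, since $\Bun_{\Sp}$ has the homotopy type of the simply connected space $\operatorname{Map}(C,B\Sp)$ (see \cite{AB}). By assumption, it follows that $c_1(\delta)\equiv\int_Cw^2$ for some $w\in H^2(C\times\BB_M,\Z/2)$. Let us write
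$$w=1\ot w_2+\sum_i\alpha_i\ot a_i+[\mathrm{pt}]\ot w_0,\qquad \alpha_i\in H^1(C,\Z/2).$$
Squaring is additive modulo $2$, and $\alpha_i^2=0$ because $C$ is an orientable surface. Hence, $w^2=1\ot w_2^2$ and $\int_Cw^2=0$.

\noindent
(ii) In Example \ref{hyp-ex} we have $H^*_G(M)=H^*(BH)$, while both $H^*_{G^+}(M)$ and $H^*_{P^+}(V)$ are equal to $H^*(BH\times B\Gm)$. Under these identifications $T_V\ot N^{-1}$ corresponds to the symplectic representation $W_1=W\oplus\fg_1$ of $H$, with the trivial action of $\Gm$. By \eqref{filt-eq}, $T_M\ot N^{-1}$ corresponds to $W_1\oplus A\oplus A^*$ for some representation $A$ of $H\times\Gm$. We have
$$c_2(W_1\oplus A\oplus A^*)\equiv c_2(W_1)+c_1(A)^2\mod2.$$
Suppose that $c_2(T_M)\bmod2$ is a square in $H^*(BH,\Z/2)$, as is the case if $M$ is anomaly-free. Then so is $c_2(W_1)\bmod 2$. Hence, (i) applies to both $V$ and $M$.
\end{proof}

\subsection{The exact obstruction}

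The parity condition in Theorem \ref{or-thm}(iii) is the anomaly cancellation condition known from the theory of Coulomb branches, where its relation with $c_2$ modulo $2$ also appears (see \cite{BDFRT}, \cite{Te}). We include the short topological argument.

\begin{proof}[Proof of Theorem \ref{or-thm}(iii)]
Let $R$ be the representation of $H$ on the tangent space to $M$ at the base point.

\medskip

\noindent
{\bf Sufficiency}. By the proof of (ii), it is enough to show that $c_2(R)\bmod2$ is a square. Let $\widetilde H$ be the simply connected cover of the derived group of $H$, and let $\Pi=\pi_1(H)$. The fibration $B\widetilde H\to BH\to K(\Pi,2)$ has a $3$-connected fiber, so it gives an exact sequence
$$H^4(K(\Pi,2),\Z/2)\to H^4(BH,\Z/2)\to H^4(B\widetilde H,\Z/2).$$
The group $H^4(B\widetilde H,\Z)$ has a basis given by the basic quadratic forms of the simple factors, each of which takes the value $1$ on some coroot. The class $c_2(R)$ corresponds to the form $-Q$. So if $Q$ is even on all coroots, then $c_2(R)\bmod2$ comes from $K(\Pi,2)$.

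By \cite{Se}, the mod $2$ cohomology of $K(\Pi,2)$ is a polynomial ring with no generators in degrees $1$ and $4$. Hence, $c_2(R)\bmod2$ is the image of an element $\phi\in\Sym^2\Hom(\Pi,\Z/2)$. Restriction to a maximal torus embeds $\Hom(\Pi,\Z/2)$ into the character lattice modulo $2$. It sends $\phi$ to $(\sum\chi_i)^2$, where $\pm\chi_i$ are the weights of $R$. A polynomial that becomes a square after adjoining variables is itself a square, so $\phi$ is a square.

\medskip

\noindent
{\bf Necessity}. Let $\fo$ be an orientation, and let $\SL_2\to H$ be the homomorphism associated with a coroot $\la$. An $H$-local system $\si$ gives a section of $G/H\sub M$ with $T=R_\si$. Thus, we get a morphism $\Loc_{\SL_2}\to\ZZ_M$, and $\fo$ pulls back to a square root of $\det\RG(R_\si)$.

Let $J$ be the Jacobian of $C$, and let $J^\natural$ be the moduli space of line bundles with a connection, rigidified at a point of $C$. If $\PP$ is the universal line bundle, then $\PP\oplus\PP^{-1}$ defines a morphism $J^\natural\to\Loc_{\SL_2}$. Since $J^\natural$ is an affine bundle over $J$, line bundles on $J^\natural$ and isomorphisms between them descend to $J$. So we get a line bundle $\fo_J$ on $J$ with
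$$\fo_J^2\simeq\bigotimes_\chi\det\RG(\PP^{\lan\chi,\la\ran}).$$
The class of $\det\RG(\PP^n)$ is $-n^2\Theta$, where $\Theta$ is the principal polarization. Hence, $c_1(\fo_J)=-Q(\la)\Theta$.

The matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies our family of local systems with its pull-back under $-1:J^\natural\to J^\natural$. This gives an isomorphism $\varphi:(-1)^*\fo_J\to\fo_J$. At a point of $J^\natural[2]=J[2]$ the local system has automorphism group $\SL_2$, and $\varphi$ is given by the action of one of these automorphisms on the fiber of $\fo$. Since $\SL_2$ has no nontrivial characters, $\varphi$ equals $1$ at all points of $J[2]$. But for a symmetric line bundle, the values of the normalized isomorphism $\varphi$ on $J[2]$ form a quadratic form whose bilinear form is $c_1\bmod2$ (see \cite[Sec.\ 2]{Mu}). Since $g\ge1$ and $\Theta$ is unimodular, $Q(\la)$ is even.
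\end{proof}

\end{document}
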